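# Topological charge and directed energy transport from arbitrary initial states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider damped nonlinear Klein-Gordon fields on the line under a weak, spatially uniform ac force with zero mean. We prove that *every* localized initial state of bounded energy transports energy at the rate $QMv$, up to an error small compared with $v$. Here $Q$ is the topological charge, $M$ the rest energy of a kink and $v$ its ratchet velocity. The surviving kinks and antikinks sort themselves into left movers, standing pairs and right movers. If the drift is quadratic in the force, this holds at all dampings and frequencies. For harmonic mixing in a symmetric potential it holds if $(4-9\alpha^2)\Omega^2<32/9$, where $\alpha$ is the damping and $\Omega$ the highest driving frequency. In the sine-Gordon case this condition is sharp for the sorting: beyond it, radiation generically binds kinks to antikinks.

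---

A force with zero mean can produce directed motion when suitable symmetries are broken [1]. Flach, Zolotaryuk, Miroshnichenko and Fistul extended this principle to Klein-Gordon fields [2]. They found two necessary conditions for energy transport: a nonzero topological charge, and either an asymmetric potential or a drive without shift symmetry. From a symmetry argument and a simulation they also concluded that kink-antikink pairs leave the current unchanged. The drift of a single kink has been simulated [3,4], observed in a Josephson junction [5] and described by collective coordinates [6]. Its dependence on the phases of the drive follows from time-shift invariance [7].

The meaning of the current was clarified later. Without noise, the mean field momentum, which served as the current in [2], vanishes exactly [8]. A drifting kink nevertheless carries energy, by exchanging it with the drive and the damping. Its total current is its velocity times its energy above the background [9].

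These results leave open what a general initial state does. The symmetry argument relates different solutions to each other and does not determine the current of any one of them. It also does not control the interaction of kinks through radiation, which is of second order in the drive, whereas harmonic mixing is of third order. Descriptions of general solutions are known for damped wave equations without a drive [10,11], which have a Lyapunov function. They are also known for front-like solutions of periodically driven diffusion equations [12], which have a maximum principle. An underdamped ratchet has neither. In this Letter we determine the late-time motion and the energy current of all solutions below an arbitrary energy bound, for a sufficiently weak drive.

We consider the noise-free equation

$$\varphi_{tt}-\varphi_{xx}+\alpha\varphi_t+U'(\varphi)=\varepsilon f(t),\qquad x\in\mathbb R,\quad \alpha>0. \tag{1}$$

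The potential is smooth, $2\pi$-periodic and positive outside $2\pi\mathbb Z$, with $U(0)=0$ and $U''(0)=1$. The waveform $f$ is a real trigonometric polynomial with zero mean, period $2\pi/\omega$ and highest frequency $\Omega$. Period averages are denoted by $\langle\cdot\rangle$. The static kink $K(x)$ rises from $0$ to $2\pi$, with $K(0)=\pi$ and rest energy $M=\int K'^2dx$.

Let $\psi=\varepsilon\psi_1(t)+O(\varepsilon^2)$ be the small uniform periodic solution of (1). We put

$$u=\varphi-\psi,\qquad \rho[\varphi]=\tfrac12(\varphi_t^2+\varphi_x^2)+U(\varphi),\qquad h=\rho[u],\qquad H=\int h\,dx .$$

Data with finite $H$ give global solutions, since $U'$ is Lipschitz. They have an integer charge $Q=[u(+\infty)-u(-\infty)]/2\pi$. We measure transport by the displacement of the excess energy per unit time,

$$\mathcal J(t)=\frac1t\int x\,\big(\rho[\varphi]-\rho[\psi]\big)\,dx . \tag{2}$$

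For a steadily drifting kink its period average tends to the total current of [9].

The ratchet velocity is defined by linear problems. Let $\mathcal L=\partial_t^2+\alpha\partial_t-\partial_x^2+U''(K)$ and $V=1-U''(K)$. Let $\zeta_1,\zeta_2$ be the localized periodic solutions of

$$\mathcal L\zeta_1=V\psi_1,\qquad \mathcal L\zeta_2=-\tfrac12U'''(K)(\psi_1+\zeta_1)^2, \tag{3}$$

with period averages orthogonal to $K'$. The second equation is used only for even $U$, when its right side is odd in $x$ and it is solvable. Set

$$v_2=\frac1M\Big\langle\int\zeta_{1,t}\,\zeta_{1,x}\,dx\Big\rangle,\qquad v_3=\frac2M\Big\langle\int\zeta_{1,t}\,\zeta_{2,x}\,dx\Big\rangle . \tag{4}$$

For even $U$ the function $\zeta_1$ is even in $x$, so $v_2=0$. We treat both ways of breaking the symmetry.

(A) *Asymmetric potential.* We assume $v_2\ne0$ and put $v=v_2\varepsilon^2$.

(B) *Harmonic mixing.* We assume that $U$ is even, that $v_3\neq0$, and that

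$$(4-9\alpha^2)\,\Omega^2<32/9 . \tag{5}$$

We put $v=v_3\varepsilon^3$. Condition (5) holds at every damping if $\Omega^2\le8/9$, and at every frequency if $\alpha\ge2/3$.

A *multi-kink* with signs $\sigma_j=\pm1$ and positions $X_1<\dots<X_N$ is $S=\sum_jK(\sigma_j(x-X_j))$, up to a multiple of $2\pi$. Its gaps are $d_j=X_{j+1}-X_j$, and $d=\min d_j$, with $d=\infty$ if $N\le1$.

**Main result.** *Assume (A) or (B). For all $R,\eta>0$ there is $\varepsilon_0>0$ such that, for $0<\varepsilon<\varepsilon_0$, every solution with $H(0)\le R$ has the following properties.*

*(i) There are a fixed $N\geq0$, fixed signs with $\sum\sigma_j=Q$, and positions $X_j(t)$ such that for all large $t$*

$$\|u-S\|_{H^1}+\|u_t\|_{L^2}+1/d\le\eta . \tag{6}$$

*(ii) The directions $\tau_j=\sigma_j\,\mathrm{sgn}\,v$ form the sequence*

$$(-)^{n_-}\,(-+)^{n_0}\,(+)^{n_+},\qquad n_-,n_0,n_+\ge0 . \tag{7}$$

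*In these three groups $X_j(t)/t$ eventually lies within $\eta|v|$ of $-|v|$, $0$ and $|v|$, respectively.*

*(iii) If $\int x^4h\,dx$ is finite at $t=0$, then*

$$\limsup_{t\to\infty}\,|\mathcal J(t)-QMv|\le\eta|v| . \tag{8}$$

Thus a nonzero charge is sufficient for transport and fixes its rate, whatever pairs, breathers or radiation are present initially.

The assumption $v_3\ne0$ is generic for the drive of [2],

$$f=E_1\cos\omega t+E_2\cos(2\omega t+\Delta),\qquad E_1E_2\neq0 .$$

To see this, let $L=-\partial_x^2+U''(S)$. This operator is self-adjoint, and its powers define equivalent Sobolev norms. In each of these norms, uniformly in the positions,

$$\|(L-k^2\omega^2+i\alpha k\omega)^{-1}\|\le C/(\alpha|k|\omega),\qquad k\ne0 . \tag{9}$$

By (3) and (4), $v_3=E_1^2E_2\,\mathrm{Re}(\Gamma e^{i\Delta})$, with $\Gamma$ analytic in $\omega>0$. Now let $\omega\to\infty$, and use (9) in the identity $(L+z)^{-1}=z^{-1}-z^{-1}(L+z)^{-1}L$. With relative errors $O(1/\omega)$ we obtain $\psi_1=\partial_t^{-2}f$ and $\zeta_1=V\partial_t^{-2}\psi_1$. The oscillating part of $\zeta_2$ becomes $-\frac12U'''(K)\partial_t^{-2}(\psi_1^2-\langle\psi_1^2\rangle)$. Hence

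$$Mv_3=-\langle\psi_1^2\,\partial_t^{-3}\psi_1\rangle\int_0^{2\pi}U'''(z)^2dz+O(\omega^{-10})=\frac{15E_1^2E_2\sin\Delta}{128\,\omega^9}\int_0^{2\pi}U'''(z)^2dz+O(\omega^{-10}).$$

So $\Gamma\not\equiv0$. For every even $U$, every $\alpha$, and all $\omega$ outside a discrete set, $v_3$ vanishes at only two phases $\Delta$.

We turn to the proof, beginning with (i). From now on $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(\mathbb R)$, and the constants $c,C>0$ depend only on $U,\alpha,f,R$. Equation (1) reads

$$u_{tt}+\alpha u_t+G(u)+g(t,u)=0, \tag{10}$$

where $G(u)=-u_{xx}+U'(u)$ and $g=U'(\psi+u)-U'(\psi)-U'(u)$. Since $g$ vanishes at the vacua and at $\varepsilon=0$, we have $|g|\le C\varepsilon\sqrt{U(u)}$ and $|g_u|\le C\varepsilon$.

We use a functional of the type introduced for autonomous equations in [13]. With $(a,b)_-=(a,(1-\partial_x^2)^{-1}b)$, let

$$\mathcal H=H+\lambda(u_t,G)_-,\qquad D=\|u_t\|^2+\|G\|_-^2 .$$

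We have $\|G\|_-^2\le CH$ and $G_t=(1-\partial_x^2)u_t+(U''(u)-1)u_t$. Therefore

$$\begin{aligned}
dH/dt&=-(\alpha u_t+g,u_t),\\
d(u_t,G)_-/dt&=-\|G\|_-^2-(\alpha u_t+g,G)_-+O(\|u_t\|^2),\\
dD/dt&=-2(\alpha u_t+g,u_t)+2\big(G,(U''(u)-1)u_t\big)_- .
\end{aligned}$$

Such identities extend from smooth to finite-energy data by approximation. For a small fixed $\lambda$ we find $H/2\le\mathcal H\le2H$ and

$$d\mathcal H/dt\le-cD+C\varepsilon^2H,\qquad dD/dt\le CD+C\varepsilon^2H . \tag{11}$$

States with small $D$ are close to multi-kinks. Precisely, for every $\theta>0$ there is $\delta(\theta)>0$ such that $H\le4R+2M$ and $D\le\delta(\theta)$ imply, for some $S$,

$$\|u-S\|_{H^1}+\|u_t\|+1/d+|\mathcal H-NM|\le\theta . \tag{12}$$

To prove this, take a sequence with bounded $H$ and $D\to0$. Choose $r_0$ so that $U''\ge\frac12$ on $[-r_0,r_0]$. The energy bound and Hölder continuity allow us to cover the set $\{\mathrm{dist}(u,2\pi\mathbb Z)\ge r_0\}$ by boundedly many unit intervals. Along a subsequence these form groups of bounded size whose mutual distances diverge.

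Around each group, $u$ converges locally uniformly, modulo $2\pi$, to a finite-energy solution of $G=0$ that is not a vacuum. This is a kink or an antikink. Let $S$ be the corresponding multi-kink and $w=u-S$. Then $w\to0$ on bounded neighbourhoods of the centres. Outside sufficiently large such neighbourhoods, $u$ and $S$ lie within $r_0$ of the same vacuum, so $(U'(u)-U'(S))w\ge w^2/2$. Consequently

$$\tfrac12\|w\|_{H^1}^2\le(G(u)-G(S),w)+o(1)=o(1)\|w\|_{H^1}+o(1),$$

and (12) follows.

Now fix $\theta'<M/4$ and take $\varepsilon$ small. By (11) and (12), $\mathcal H$ decreases at a uniform rate outside the bands $|\mathcal H-NM|\le\theta'$, as long as $H\le4R+2M$. It cannot cross the first level $(n+\frac12)M$ above $2R$, so this bound on $H$ persists. It can leave a band only downwards, and so it eventually stays in one band.

After that time the first inequality in (11) gives $\int_{t-1}^tD\le C(\theta'+\varepsilon^2)$. The second then gives $D(t)\le C(\theta'+\varepsilon^2)$. Taking $\theta'$ and $\varepsilon$ small, we obtain (12) at all late times for any prescribed $\theta$. By continuity, $N$ and the signs no longer change. This proves (i), with $N\le C$.

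Next we compute the forces on the kinks. They may be as small as $\varepsilon^3$, while the field oscillates with amplitude $\varepsilon$. We therefore hold the mean positions fixed and solve for the oscillations exactly.

Put $Z_j=-\partial S/\partial X_j$ and $\mu=de^{-d}$. The exponential tails give $(Z_i,Z_j)=M\delta_{ij}+O(\mu)$. They also show that $G(S)$ and $LZ_j$ are $O(\mu)$ in $L^1$ and in every Sobolev norm. For one kink, $K'>0$ is the ground state of $L$, and the continuum starts at $1$. A partition of unity then gives the usual bound for large $d$,

$$(Lw,w)\ge c\|w\|_{H^1}^2\qquad\text{if all }(w,Z_j)=0 . \tag{13}$$

For fixed $X$ we seek a time-periodic $W=S+\zeta$ and constants $F_j$ with

$$W_{tt}+\alpha W_t+G(W)+g(t,W)=\alpha\sum_jF_jZ_j,\qquad(\langle\zeta\rangle,Z_j)=0 . \tag{14}$$

We take $\zeta$ in the space $H^3$ of functions of $(t,x)$ that are periodic in $t$. This space is an algebra, and it embeds in $C^1_tH^1_x$. Under the constraints in (14), the linear map

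$$(\zeta,F)\mapsto\zeta_{tt}+\alpha\zeta_t+L\zeta-\alpha\sum F_jZ_j$$

has an inverse bounded on $H^3$, uniformly in $X$. This follows from (9) for the nonzero harmonics and from (13) for the mean. For small $|\varepsilon|$ and $\mu$, the contraction principle gives a unique small solution of (14). It is smooth in $(X,\varepsilon)$ with uniformly bounded derivatives, and

$$\|\zeta\|_{H^3}+\|\partial_X\zeta\|_{H^3}+|F|+|\partial_XF|\le C(|\varepsilon|+\mu). \tag{15}$$

Write $F_j=\sum_{n\le3}\varepsilon^nF_j^{(n)}+O(\varepsilon^4)$. We evaluate these coefficients in turn.

At $\varepsilon=0$ the solution is static. Projecting (14) on $Z_j$ gives $\alpha MF_j^{(0)}=(G(S),Z_j)+O(\mu^2)$. Between the midpoints of the two gaps next to $X_j$ we have $Z_j=S_x+O(e^{-d/2})$, and elsewhere $Z_j=O(e^{-d/2})$. Since $G(S)S_x=(U(S)-S_x^2/2)_x$, the force is a difference of stresses at these midpoints, as in [14]. Inserting the tails $K\simeq A_-e^{x}$ and $2\pi-K\simeq A_+e^{-x}$ gives

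$$F_j^{(0)}=\mathcal T_j-\mathcal T_{j-1}+O(de^{-3d/2}),\qquad \mathcal T_j=-\sigma_j\sigma_{j+1}\frac{2A_{\sigma_j}A_{-\sigma_{j+1}}}{\alpha M}e^{-d_j}, \tag{16}$$

with $\mathcal T_0=\mathcal T_N=0$. The source at first order in $\varepsilon$ has zero time average, so $F_j^{(1)}=0$.

For a single kink, (14) is equation (1) for $\psi+W$ with the additional force $\alpha FK'$. Multiply it by $W_x$, integrate, and average. Only the damping and the additional force remain:

$$F\,\langle(K',W_x)\rangle=\langle(\zeta_t,\zeta_x)\rangle .$$

The expansion of $\zeta$ is given by (3). Comparison with (4) shows that $F=v\,(1+O(\varepsilon))$.

For $N$ kinks, let $d\to\infty$ at fixed $\varepsilon$. Every weak limit of $\zeta(t,X_j+\sigma_jx)$ and $\sigma_jF_j$ is a small solution of the one-kink problem. By uniqueness, $\sigma_jF_j$ tends to the one-kink value. The fourth derivatives in $\varepsilon$ are uniformly bounded, so the first three Taylor coefficients converge as well.

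In case (B) we also need the rate at which $F_j^{(2)}$ tends to zero. Let $\zeta^{(1)}=\partial_\varepsilon\zeta|_{\varepsilon=0}$ and $V_j=V(x-X_j)$. Averaging (14) at second order and projecting on $Z_j$ gives

$$\alpha MF_j^{(2)}=-\frac12\int V_j'\,\big\langle(\psi_1+\zeta^{(1)})^2\big\rangle\,dx+O(\mu). \tag{17}$$

The harmonic of $\zeta_1$ with frequency $\Omega'>0$ is a multiple of the decaying solution of

$$-\xi''+(\nu^2-V)\xi=V,\qquad \nu^2=1-\Omega'^2+i\alpha\Omega',\qquad\nu_r=\mathrm{Re}\,\nu>0 . \tag{18}$$

The decay rate obeys $\nu_r^2-\alpha^2\Omega'^2/(4\nu_r^2)=1-\Omega'^2$, and the left side increases with $\nu_r$. Hence (5) says exactly that $\nu_r>1/3$ for all driving frequencies. Choose $r\in(\frac13,1)$ below all these rates.

Since $\xi=(2\nu)^{-1}e^{-\nu|x|}*[V(1+\xi)]$, we have $|\zeta_1|\le Ce^{-r|x|}$. Thus $\sum_i\zeta_1(t,x-X_i)$ satisfies the equation for $\zeta^{(1)}$ up to $O(e^{-rd})$ in $L^2$. By (9) it equals $\zeta^{(1)}$ to the same accuracy. The term in (17) that involves only kink $j$ vanishes by parity. So $F_j^{(2)}=O(e^{-rd})$, and Young's inequality gives

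$$\varepsilon^2e^{-rd}\le(\varepsilon^3+e^{-d})\,e^{-(r-1/3)d}.$$

The radiative force is therefore small compared with the ratchet force or with the static interaction, at every large distance. In both cases (A) and (B),

$$F_j=\sigma_jv+\mathcal T_j-\mathcal T_{j-1}+o(|v|+e^{-d})\qquad(\varepsilon\to0,\ d\to\infty). \tag{19}$$

We now show that the kinks move with the velocities $F_j$, using the modulation method familiar from undriven problems [10,15]. At late times the implicit function theorem provides $C^1$ positions $X(t)$, numbers $P_j$, and functions $w,q$ orthogonal to all $Z_j$, such that

$$u=W+w,\qquad u_t=W_t-\sum_jP_jZ_j+q .$$

Here $W_t$ is taken at fixed $X$. By (12) and (15) we may assume that $\varepsilon$, $\mu$, $\|w\|_{H^1}$, $\|q\|$ and $|P|$ are $O(\theta)$. Differentiating $u=W+w$ gives

$$w_t=q+\sum_j(X_j'-P_j)Z_j-X'\cdot\partial_X\zeta .$$

Orthogonality of $w$ then implies $X'=P+O(\theta|P|)$ and $w_t=q+O(\theta|P|)$, with the last error in $H^1$. Subtracting (14) from (10) gives

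$$q_t=-\alpha q-Lw+\sum_j(P_j'+\alpha P_j-\alpha F_j)Z_j+\mathcal R,\qquad\|\mathcal R\|\le C\theta(\|w\|_{H^1}+|P|).$$

Orthogonality of $q$ shows that $P'+\alpha(P-F)$ obeys the same bound as $\mathcal R$. By (15), so does $dF/dt$.

For a small fixed $\lambda$, let

$$\Lambda=\tfrac12\|q\|^2+\tfrac12(Lw,w)+\lambda(w,q)+|P-F|^2 .$$

By (13) it is comparable to $\|q\|^2+\|w\|^2_{H^1}+|P-F|^2$. Its derivative is

$$-(\alpha-\lambda)\|q\|^2-\lambda(Lw,w)-\lambda\alpha(w,q)-2\alpha|P-F|^2+O\big(\theta\sqrt\Lambda\,(\sqrt\Lambda+|F|)\big).$$

Consequently

$$\Lambda'\le-c\Lambda+C\theta^2|F|^2,\qquad|X'-F|\le C\sqrt\Lambda+C\theta|F| . \tag{20}$$

The function $m=|v|+e^{-d}$ satisfies $|F|\le Cm$ and $|m'|\le C\theta m$. Applying (20) to $\Lambda/m^2$, we find $\Lambda\le C\theta^2m^2$ at late times.

We combine this with (19). Let a dot denote $d/ds$, where $s=|v|t$, and put $T_j=\mathcal T_j/|v|$ and $a=\max|T_j|$. After renaming the arbitrarily small number $\theta$,

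$$\dot X_j=\tau_j+T_j-T_{j-1}+O\big(\theta(1+a)\big),\qquad\dot T_j=-T_j\dot d_j . \tag{21}$$

The tension $T_j$ is positive between opposite signs and negative between equal signs.

To prove (ii) we first bound the tensions. The sum $Y=\sum T_j$ obeys

$$\dot Y=\sum_j(T_j-T_{j-1})\dot X_j\ge ca^2-C\ge cY^2/N^2-C .$$

At fixed $\varepsilon$, $Y$ is bounded because the gaps stay positive. It therefore never exceeds a constant $C$, since otherwise it would grow without limit. It also eventually stays above $-C$. Hence $\int_s^{s+1}a^2\le C$. By (21) each gap changes by at most $C$ on such an interval, so $a\le C$ at late times. Summing (21) gives

$$\sum_jX_j'=Qv+O(\theta|v|),\qquad|X_j'|\le C|v| . \tag{22}$$

Take a sequence $s\to\infty$ along which $X_j/s\to y_j$ and the time averages of $T_j$ tend to limits $\bar T_j$. Then

$$y_1\le\dots\le y_N,\qquad y_j=\tau_j+\bar T_j-\bar T_{j-1}+O(\theta). \tag{23}$$

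Suppose that $(\tau_k,\tau_{k+1})=(+,-)$, and that $k=1$ or $\tau_{k-1}=+$. Then $\bar T_k\ge0\ge\bar T_{k-1}$, so $y_j\ge1-C\theta$ for all $j\ge k$. But

$$\sum_{j>k}y_j=\sum_{j>k}\tau_j-\bar T_k+O(\theta)\le N-k-2+C\theta ,$$

which is a contradiction. Together with the mirror argument, this shows that every pair $(+-)$ is preceded by $-$ and followed by $+$. The sequence therefore has the form (7). For the moment we take $n_0\ge1$ whenever both signs occur.

Let the first run of equal signs contain the gaps $1,\dots,k$, and put $B=\sum_{j\le k}|T_j|$. Since $T_kT_{k+1}\le0$,

$$\dot B=-\sum_{j\le k}(T_j-T_{j-1})^2-T_k^2+T_kT_{k+1}+O(\theta)\le-cB^2+C\theta .$$

So eventually $B\le C\sqrt\theta$, and the same holds for the last run. In the two outer groups we conclude that $\dot X_j=\tau_j+O(\sqrt\theta)$.

Number the middle group $1,\dots,2n_0$. If $n_0=1$, then $\dot d_1=2-2T_1+O(\sqrt\theta)$. At late times there are three possibilities.

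- If $T_1$ ever exceeds $1+C\sqrt\theta$, the gap closes, which contradicts (i).
- If $T_1$ ever falls below $1-C\sqrt\theta$, then $T_1\to0$, and we reassign the two partners to the outer groups.
- Otherwise both velocities are $O(\sqrt\theta)$.

If $n_0\ge2$, the sums $y_{2i-1}+y_{2i}$ are nondecreasing in $i$. By (23) the first is $\bar T_2+O(\sqrt\theta)$ and the last is $-\bar T_{2n_0-2}+O(\sqrt\theta)$. Both tensions are nonnegative, so all the sums are $O(\sqrt\theta)$. The ordering gives $y_2\ge-C\sqrt\theta$ and $y_{2n_0-1}\le C\sqrt\theta$. It follows that every $y_j$ in this group is $O(\sqrt\theta)$. The sequence $s\to\infty$ was arbitrary, so (ii) is proved.

For (iii) we must show that the energy stays with the kinks. Let $\ell(x,t)$ be the distance to the nearest $X_j$, or $|x|$ if $N=0$. Put $p=(\ell-\ell_0)_+^4$ with $\ell_0$ large and fixed. On the support of $p$, the deviation $\tilde u$ of $u$ from the nearest vacuum is small. There $\tilde h=h+\lambda\tilde uu_t$ is comparable to $h$ for small $\lambda$, and (10) gives

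$$\tilde h_t\le(u_tu_x+\lambda\tilde uu_x)_x-ch .$$

Since $|p_t|+|p_x|\le Cp^{3/4}$, Young's inequality yields

$$\frac d{dt}\int p\tilde h\,dx\le-c\int p\tilde h\,dx+CH .$$

The integral is finite at finite times, by Gronwall's inequality for $\int(1+x^4)h\,dx$. So $\int(1+\ell)^4h\,dx\le C$ at late times. The Cauchy-Schwarz inequality then gives $\int(1+\ell)\sqrt h\,dx\le C$.

The excess energy density is $\rho[\varphi]-\rho[\psi]=h+O(\varepsilon\sqrt h)$. Its integral over the points nearest to $X_j$ is therefore $M+O(\theta)$, and

$$t\mathcal J(t)=\sum_j\big(M+O(\theta)\big)X_j+O(1).$$

Together with (22), this proves (8) for sufficiently small $\theta$. The proof of the main result is complete.

Condition (5) marks a real change of behaviour. *Let $U=1-\cos\varphi$ and fix the shape of the waveform. For almost every $(\alpha,\omega)$ at which (5) is reversed, and for all small $\varepsilon$, there is a nonempty open set of initial data for which a kink and an antikink stay forever at distance $3\ln(1/\varepsilon)+O(1)$. Their order can be prescribed.* In particular, a pair that the ratchet pushes together can survive, which (7) forbids. Binding by oscillating tails is a known mechanism for other solitons [16]. What we have to show is that here it overcomes the ratchet force.

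Take $\nu$ from (18) at the frequency $\Omega$. Then $0<\nu_r<1/3$ and $\mathrm{Im}\,\nu>0$, and the lower harmonics decay faster. Since $V=2\,\mathrm{sech}^2x$, the homogeneous equation has the solution

$$\chi=e^{\nu x}\,\frac{\nu-\tanh x}{\nu-1}.$$

The solution of (18) is $\xi=\beta e^{-\nu|x|}+O(e^{-2|x|})$. Multiplying (18) by $\chi$ and integrating gives

$$\beta=\frac1{2\nu}\int V\chi\,dx=\frac{\pi\nu}{2(\nu-1)\sin(\pi\nu/2)}\ne0 .$$

Place the two centres at $0$ and $d$, and put $\tilde\chi=\chi-e^{\nu x}$. Substitution shows that

$$\xi(x)+\xi(d-x)+\beta e^{-\nu d}\big[\tilde\chi(x)+\tilde\chi(d-x)\big]$$

solves (18), with $V$ replaced by $V_1+V_2$, up to $O(\mu)$. Let $\hat\psi$ be the coefficient of $e^{i\Omega t}$ in $\psi_1$. Near $x=0$, the corresponding coefficient of $\psi_1+\zeta^{(1)}$ is thus $\hat\psi\,(1+\xi+\beta e^{-\nu d}\chi)$, to the accuracy needed in (17). By that equation and reflection symmetry,

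$$F_2^{(2)}=-F_1^{(2)}=\frac{2|\hat\psi|^2}{\alpha M}\mathrm{Re}\big(\beta b\,e^{-\nu d}\big)+o(e^{-\nu_rd}),\qquad b=\int V'(1+\bar\xi)\chi\,dx . \tag{24}$$

The Green function of (18) is $(\nu-1)\chi(x_<)\chi(-x_>)/[2\nu(\nu+1)]$. So $b$ is real-analytic in the half-strip $0<\nu_r<1/3$, $\mathrm{Im}\,\nu>0$, and continuous up to $\nu=ik$, $k>0$. On that line, for any complex $\gamma$, the function $\Phi=1+\xi+\gamma\chi$ satisfies

$$\big(|\Phi'|^2+V|\Phi|^2+k^2|\Phi-1|^2\big)'=V'|\Phi|^2 .$$

Integrating and comparing the terms linear in $\gamma$ gives $b=-2k^2\bar\beta\,(\nu+1)/(\nu-1)\ne0$. Hence $b\neq0$ for almost every $(\alpha,\omega)$ in question.

For $d=3\ln(1/\varepsilon)+O(1)$, both the static force and the cubic terms are $O(\varepsilon^3)$. The force $\varepsilon^2F^{(2)}$ oscillates in $d$ with an amplitude of order $m_*=\varepsilon^{2+3\nu_r}\gg\varepsilon^3$. In this range we can therefore choose $d_-<d_+$ with $F_2-F_1\ge cm_*$ at $d_-$ and $F_2-F_1\le-cm_*$ at $d_+$.

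The data with $d_-<d<d_+$ and $\Lambda<\varepsilon^2m_*^2$ form a nonempty open set. While $d$ remains in this interval, (20) applies with $\theta=O(\varepsilon)$, since its derivation did not use (5). It preserves $\Lambda\le C\varepsilon^2m_*^2$ and gives $d'=F_2-F_1+O(\varepsilon m_*)$. So $d$ cannot leave the interval, as claimed.

The scope of these results is limited in three ways. We work on the infinite line and without thermal noise. The threshold $\varepsilon_0$ depends on the energy bound and is not explicit, so we make no claim about the amplitude simulated in [2], although the frequencies used there satisfy (5) at every damping. Finally, the bound pairs show that (5) is sharp for the sorting (7); they do not decide whether (8) survives beyond it.

In conclusion, under (A) or (B) the necessary conditions of [2] become a quantitative law for each individual solution. The initial state decides how many kinks and antikinks survive and which of them remain in standing pairs. To leading order in the drive, the energy current depends on that state only through its topological charge.

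---

[1] P. Reimann, Phys. Rep. **361**, 57 (2002); S. Denisov, S. Flach, and P. Hänggi, Phys. Rep. **538**, 77 (2014).

[2] S. Flach, Y. Zolotaryuk, A. E. Miroshnichenko, and M. V. Fistul, Phys. Rev. Lett. **88**, 184101 (2002); nlin/0110013.

[3] M. Salerno and Y. Zolotaryuk, Phys. Rev. E **65**, 056603 (2002).

[4] M. Salerno and N. R. Quintero, Phys. Rev. E **65**, 025602(R) (2002); see also F. Marchesoni, Phys. Rev. Lett. **77**, 2364 (1996).

[5] A. V. Ustinov, C. Coqui, A. Kemp, Y. Zolotaryuk, and M. Salerno, Phys. Rev. Lett. **93**, 087001 (2004).

[6] L. Morales-Molina, N. R. Quintero, F. G. Mertens, and A. Sánchez, Phys. Rev. Lett. **91**, 234102 (2003).

[7] N. R. Quintero, J. A. Cuesta, and R. Alvarez-Nodarse, arXiv:0907.2029; J. A. Cuesta, N. R. Quintero, and R. Alvarez-Nodarse, Phys. Rev. X **3**, 041014 (2013).

[8] N. R. Quintero, B. Sánchez-Rey, and J. Casado-Pascual, Phys. Rev. E **71**, 058601 (2005); nlin/0410021.

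[9] A. V. Gorbach, S. Denisov, and S. Flach, Chaos **16**, 023125 (2006); see also cond-mat/0501497.

[10] R. Côte, Y. Martel, and X. Yuan, Arch. Ration. Mech. Anal. **239**, 1837 (2021).

[11] E. Risler, arXiv:1703.01221.

[12] W. Ding and H. Matano, arXiv:1909.12480.

[13] A. Haraux and M. A. Jendoubi, Calc. Var. Partial Differ. Equ. **9**, 95 (1999).

[14] N. S. Manton, Nucl. Phys. B **150**, 397 (1979).

[15] J. Carr and R. L. Pego, Commun. Pure Appl. Math. **42**, 523 (1989).

[16] B. A. Malomed, Phys. Rev. A **44**, 6954 (1991).
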